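\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the connection formulas\\ for the noncommutative Painlev\'e II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Bertola--Cafasso solutions of the noncommutative Painlev\'e II equation
\[
\mathbf D^2\beta_1=4\mathbf s\beta_1+4\beta_1\mathbf s+8\beta_1^3,
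\]
which are labelled by an $n\times n$ matrix $C$. For a class of structured matrices $C$, Liu, Yao and Zhang found their behavior at negative infinity by steepest descent analysis of a $2n\times2n$ Riemann--Hilbert problem. We give a short proof that uses only ordinary differential equations. A substitution shows that every entry of $\beta_1$ is a constant multiple of a scalar Painlev\'e II or Airy function. The scalar asymptotics are then derived, rather than quoted, from one bounded solution of a pair of Riccati equations. The proof also corrects an overall sign in the original statement, and a remainder estimate that fails for some complex $C$.
\end{abstract}

\section{Introduction}
The homogeneous second Painlev\'e (PII) equation
\begin{equation}\label{PII}
q''=xq+2q^3
\end{equation}
has, for each $\kappa$, one solution with $q\sim\kappa\Ai(x)$ as $x\to+\infty$. Its behavior as $x\to-\infty$ depends strongly on $\kappa$.
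\begin{itemize}
\item For $\kappa=\pm1$ it grows like $\pm\sqrt{-x/2}$, as Hastings and McLeod proved in \cite{HM}.
\item For $-1<\kappa<1$ it oscillates and decays. The amplitude and phase were found by Ablowitz and Segur \cite{SA}. Proofs by Riemann--Hilbert (RH) analysis and by uniform approximation at turning points are given in \cite{DZ} and \cite{BCLM}, respectively.
\item For nonreal $\kappa$ the amplitude and phase become complex; see \cite{BCI,FIKN}.
\end{itemize}

A noncommutative version of \eqref{PII} is due to Retakh and Rubtsov \cite{RR}. For an $n\times n$ matrix $\beta_1$ depending on $\vec s=(s_1,\ldots,s_n)$, it takes the form
\begin{equation}\label{ncPII}
\mathbf D^2\beta_1=4\mathbf s\beta_1+4\beta_1\mathbf s+8\beta_1^3,\qquad
\mathbf s:=\diag(s_1,\ldots,s_n),\qquad \mathbf D:=\sum_{j=1}^n\frac{\partial}{\partial s_j}.
\end{equation}
Put $S:=\frac1n\sum_j s_j$, $\delta_j:=s_j-S$ and $\delta:=\max_j|\delta_j|$. Bertola and Cafasso \cite[Proposition 5.1 and Theorem 5.3]{BC} proved that for every complex matrix $C=(c_{kl})$ exactly one solution of \eqref{ncPII} satisfies
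\begin{equation}\label{plus}
(\beta_1)_{kl}=-c_{kl}\Ai(s_k+s_l)+\Boh\left(\sqrt S\,e^{-\frac43(2S-2\delta)^{3/2}}\right),\qquad S\to+\infty,
\end{equation}
with $\delta$ bounded. They also proved that this solution has no poles on $\mathbb R^n$ when no singular value of $C$ exceeds $1$. These facts define our object of study, and they are the only results on Painlev\'e equations that we assume.

Liu, Yao and Zhang \cite{LYZ} studied the limit $S\to-\infty$ for structured $C$; another regime, with $n=2$, is treated in \cite{DXZ}. The proof in \cite{LYZ}, the only one we know of, splits a $2n\times2n$ RH problem into two. It analyzes one part with $g$-functions and Airy parametrices, and the other with lenses and parabolic cylinder parametrices. Our aim is to reach the result without any RH problem.

\section{Main results}
The hypothesis on $C$ is that of \cite{LYZ}.
\begin{assumption}\label{assump}
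The matrix $C$ equals $\diag(\mu_1,\ldots,\mu_n)P$ for a permutation matrix $P$ and complex numbers $|\mu_j|\le1$, and $C^2$ is diagonal.
\end{assumption}

For $\Re\gamma<1$ and $t>0$, define
\begin{gather}
\chi:=\frac{\ln(1-\gamma)}{2\pi},\qquad a:=\sqrt{\frac{-\ln(1-\gamma)}{\pi\gamma}},\label{chi}\\
\psi:=\frac23t^{3/2}+\frac32\chi\ln(4t)+\frac\ii2\ln\frac{\Gamma(\ii\chi)}{\Gamma(-\ii\chi)}+\frac\pi4.\label{psi}
\end{gather}
The branches in \eqref{chi} are principal, and the last logarithm in \eqref{psi} means $\pi\ii+\ln\Gamma(1+\ii\chi)-\ln\Gamma(1-\ii\chi)$. Note that $|\Im\chi|<1/4$, and that $\pi a^2=\int_0^1(1-y\gamma)^{-1}\ud y$ has positive real part. Hence $\chi$, $a$ and $\psi$ are analytic in $\gamma$, also at $\gamma=0$.

\begin{theorem}\label{main}
Let $C$ satisfy Assumption \ref{assump}, and let $\beta_1$ be the solution of \eqref{ncPII} determined by \eqref{plus}. Fix $k,l$ and set $\gamma=c_{kl}c_{lk}$, $t=-s_k-s_l$. As $t\to+\infty$, uniformly in $\vec s$,
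\begin{equation}\label{minus}
-(\beta_1)_{kl}=\begin{cases}
c_{kl}\sqrt{t/2}+\Boh(t^{-2}),&\gamma=1,\\[3pt]
c_{kl}\,\pi^{-1/2}t^{-1/4}\cos\left(\frac23t^{3/2}-\frac\pi4\right)+\Boh(t^{-11/8}),&\gamma=0,\\[3pt]
c_{kl}\,a\,t^{-1/4}\cos\psi-\frac{1}{16}c_{kl}\gamma a^3\,t^{-7/4}\cos3\psi+\Boh(t^{-11/8}),&\gamma\ne0,1.
\end{cases}
\end{equation}
In particular, let $S\to-\infty$ with $\delta_j=\epsilon_jS$ and $\epsilon_j\in(-1,1)$ fixed. Then all three remainders are $\Boh(S^{-1})$. The term containing $\cos3\psi$ is $\Boh(S^{-1})$ if and only if $|\arg(1-\gamma)|\le\pi/3$.
\end{theorem}

This is \cite[Theorem 2.2]{LYZ}, with smaller remainders and for a wider range of $\vec s$. The quantity written there as $\ii(\widehat\theta_k+\widehat\theta_l)\big(\sqrt{(s_k+s_l)/S}\big)$ equals $\frac23t^{3/2}$. Our statement departs from the printed one in two places, and both changes are necessary.
\begin{itemize}
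\item \emph{The sign.} In \cite{LYZ} the left-hand side is $+(\beta_1)_{kl}$. But if $n=2$ and $c_{12}=1$ is the only nonzero entry of $C$, then $\beta_1=-\Ai(s_1+s_2)C$ exactly, which forces the sign in \eqref{minus}. Since \eqref{ncPII} is odd, the printed sign is right if $-c_{kl}$ is replaced by $c_{kl}$ in \eqref{plus}, as in the introduction of \cite{BC}.
\item \emph{The third harmonic.} In \cite{LYZ} the term with $\cos3\psi$ is absent and the remainder is $\Boh(S^{-1})$. This is correct when $|\arg(1-\gamma)|\le\pi/3$, so for all real $\gamma$, and false otherwise. For $n=1$ and $C=e^{\pi\ii/12}$, the term has exact order $|S|^{-13/16}$. The same example rules out the scalar remainder $\Boh(t^{-2+3|\Im\chi|})$ quoted in \cite{BCI,LYZ}.
\end{itemize}

\paragraph{Strategy of proof}
The main observation is the exact formula
\begin{equation}\label{exact}
(\beta_1)_{kl}=-c_{kl}\,w(s_k+s_l;c_{kl}c_{lk}),
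\end{equation}
where $w(x;\gamma)$ is defined by
\begin{equation}\label{w}
w''=xw+2\gamma w^3,\qquad w\sim\Ai(x)\quad\text{as }x\to+\infty.
\end{equation}
Its proof takes a few lines. It explains why the entries are of Hastings--McLeod or Ablowitz--Segur type, and why $c_{lk}$ affects the $(k,l)$-th entry.

The remaining work is a self-contained treatment of the scalar problem. To a bounded real solution of \eqref{PII} we attach a function $r(x,\lambda)$, analytic and bounded by $1$ in the upper half of the $\lambda$-plane. This bound is used twice. It shows that the solution with $\gamma=1$ is monotone, after which a maximum principle gives its asymptotics. For small $\gamma>0$, it selects one solution of a limiting Riccati equation, which gives the amplitude and the phase together. All other $\gamma$ follow by analytic continuation.

Several ingredients are classical. The equations for $r$ are the Flaschka--Newell Lax pair \cite{FN} in projective form, and $r$ is a Weyl function of a Dirac operator; cf.\ \cite{CG}. The link between \eqref{PII} and scattering data of Airy type goes back to \cite{AS}. Reading off connection formulas from parabolic cylinder functions is the idea of the isomonodromy method \cite{IK,BCLM,FIKN}; see \cite{Sin} for a formal Landau--Zener version on the real $\lambda$-axis. We also use shooting in $\kappa$ as in \cite{HM}, a barrier of Keller--Osserman type \cite{Ke,Os}, and first-order averaging \cite{BM}. We have not found \eqref{exact}, or this use of the bound on $r$, in the literature.

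Section \ref{sec:setup} proves \eqref{exact} and constructs $r$. Sections \ref{sec:HM} and \ref{sec:AS} treat $\gamma=1$ and $\gamma\ne1$, and Section \ref{sec:proof} deduces Theorem \ref{main}.

\paragraph{Notations}
We write $t=-x$, and a dot denotes $\mathrm d/\mathrm dt$. The letter $K$ stands for positive constants that may change from line to line.

\section{The scalar setup}\label{sec:setup}
\subsection{A scalar characterization of $\beta_1$}
For $\gamma$ in a bounded set and $x$ large, iteration of
\[
w(x)=\Ai(x)+2\pi\gamma\int_x^\infty\big(\Ai(x)\Bi(y)-\Bi(x)\Ai(y)\big)w(y)^3\ud y
\]
gives the solution of \eqref{w}. It is analytic in $\gamma$ and satisfies
\begin{equation}\label{wplus}
w=\Ai(x)+\Boh\big(e^{-2x^{3/2}}\big),\qquad w'\sim\Ai'(x),\qquad x\to+\infty.
\end{equation}
We continue it to the left as far as it exists.

\begin{proposition}\label{prop:exact}
For $|\gamma|\le1$, the function $w(\cdot\,;\gamma)$ exists on $\mathbb R$. Under Assumption \ref{assump}, formula \eqref{exact} holds for all $\vec s\in\mathbb R^n$.
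\end{proposition}
\begin{proof}
We have $w(\cdot\,;0)=\Ai$. For $0<|\gamma|\le 1$, the function $-\sqrt\gamma\,w(2s_1;\gamma)$ solves \eqref{ncPII} and \eqref{plus} with $n=1$ and $C=\sqrt\gamma$, so it has no real poles.

Let $B_{kl}$ be the right-hand side of \eqref{exact}. Each row of $C$ has at most one nonzero entry and $C^2$ is diagonal, so $c_{kj}c_{jl}=0$ whenever $k\ne l$. Thus $B^2$ is diagonal, and $(B^2)_{kk}=B_{kl}B_{lk}$ if $c_{kl}\ne0$. For all $k,l$ we get
\[
(B^3)_{kl}=(B^2)_{kk}B_{kl}=-c_{kl}\gamma\,w(x;\gamma)^3,\qquad x=s_k+s_l,\quad\gamma=c_{kl}c_{lk}.
\]
Also $(\mathbf sB+B\mathbf s)_{kl}=xB_{kl}$ and $\mathbf Dx=2$. The $(k,l)$-th entry of \eqref{ncPII} for $B$ is therefore \eqref{w} multiplied by $-4c_{kl}$. By \eqref{wplus}, $B$ satisfies \eqref{plus} whenever $S-\delta\to+\infty$. Uniqueness gives $B=\beta_1$.
\end{proof}

By analytic dependence on parameters, for each real $x$ both $w(x;\gamma)$ and $w'(x;\gamma)$ are analytic in a neighborhood of the disc $|\gamma|\le1$.

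\subsection{Bounded real solutions and a Riccati pair}
For $\kappa>0$, let $q=\kappa w(\cdot\,;\kappa^2)$. This is a real solution of \eqref{PII}, and $q,\dot q>0$ for large negative $t$. We have
\begin{equation}\label{u}
\ddot q=q(2q^2-t),\qquad \dot u=q^2,\qquad\text{where}\quad u:=\dot q^2+tq^2-q^4.
\end{equation}

\begin{lemma}\label{lem:turn}
If $\dot q$ has a zero, then $\dot q$ changes sign, and $q$ exists and is bounded on $\mathbb R$.
\end{lemma}
\begin{proof}
Let $t_0$ be the first zero and $M>0$ the value of $q$ there. Then $\ddot q\le0$ at $t_0$. Equality would give $\dddot q=-M$ at $t_0$, and so $\dot q<0$ just before $t_0$. Hence $\ddot q<0$ at $t_0$. The function $u-tM^2+M^4$ vanishes at $t_0$, has derivative $q^2-M^2$, and equals $\dot q^2$ wherever $|q|=M$. At the first later point with $|q|=M$ we would thus have $\dot q^2<0$. So $|q|\le M$ throughout.
\end{proof}

Consider the pair of equations
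\begin{align}
r_x&=f:=\ii\lambda r+q(1-r^2),\label{rx}\\
r_\lambda&=g:=\ii(\lambda^2+x+2q^2)r+(\lambda q-\ii q')-(\lambda q+\ii q')r^2.\label{rl}
\end{align}
Regard $f$ and $g$ as functions of $(x,\lambda,r)$. Comparing powers of $r$ and using \eqref{PII}, one finds
\begin{equation}\label{flat}
f_\lambda+f_rg=g_x+g_rf.
\end{equation}

\begin{lemma}\label{lem:r}
Suppose that $|q|\le M$ on $\mathbb R$. Then $\kappa\le1$, and \eqref{rx}--\eqref{rl} have a common solution with $|r|\le1$ for $x\in\mathbb R$, $\Im\lambda\ge0$, which is analytic for $\Im\lambda>0$. For each fixed $x$,
\begin{equation}\label{rinf}
r=\kappa e^{\ii\theta}+\Boh(\lambda^{-1}),\qquad\lambda\to+\infty,\qquad\text{where}\quad\theta:=\lambda^3/3+x\lambda.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Im\lambda>0$. On the circle $|r|=1$, equation \eqref{rx} gives $\partial_x|r|^2=-2\Im\lambda<0$. The solution that vanishes at $x=-N$ therefore stays in the unit disc for $x\ge-N$. By Montel's theorem, a subsequence converges as $N\to\infty$ to a solution $r$ of \eqref{rx} on $\mathbb R$, analytic in $\lambda$, with $|r|\le1$.

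By \eqref{flat}, the defect $\Delta=r_\lambda-g$ satisfies $\Delta_x=(\ii\lambda-2qr)\Delta$. For $\Im\lambda>2M$, nonzero solutions of this equation grow exponentially as $x\to-\infty$. But $|r_\lambda|\le1/\Im\lambda$ by Cauchy's estimate, and $q'=\Boh(x^2)$ by \eqref{PII}. Hence $\Delta=0$ for these $\lambda$, and then for $\Im\lambda>0$ by analyticity. Both derivatives of $r$ are now locally bounded up to the real $\lambda$-axis, so $r$ and both equations extend to it.

By \eqref{rx}, the function
\begin{equation}\label{R}
R(\lambda):=e^{-\ii\lambda x}r(x,\lambda)+\int_x^\infty e^{-\ii\lambda y}q(1-r^2)\ud y
\end{equation}
does not depend on $x$. It is the locally uniform limit of $e^{-\ii\lambda x}r$ as $x\to+\infty$. Since $q$ and $q'$ decay faster than any exponential, \eqref{rl} gives $R'=\ii\lambda^2R$ in this limit. Thus $R=R(0)e^{\ii\lambda^3/3}$, with $|R(0)|\le1$.

To find $R(0)$, take $\lambda=\ii\eta$ with $\eta>0$. Then $r=\int_{-\infty}^xe^{\eta(y-x)}q(1-r^2)\ud y$, so $|r|\le2M/\eta$. As $\eta\to+\infty$,
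\[
R(0)e^{\eta^3/3}=\int_{\mathbb R}e^{\eta y}q(1-r^2)\ud y\sim\kappa\int_{\mathbb R}e^{\eta y}\Ai(y)\ud y=\kappa e^{\eta^3/3}.
\]
Here we used $q\sim\kappa\Ai$, the fact that a half-line $y\le y_0$ contributes only $\Boh(e^{\eta y_0})$, and the Laplace transform of $\Ai$ \cite[\S9.10]{DLMF}. So $\kappa=R(0)\le1$.

Finally, for real $\lambda$, formula \eqref{R} gives
\[
|r-\kappa e^{\ii\theta}|\le\left|\int_x^\infty e^{-\ii\lambda y}q\,(1-\kappa^2e^{2\ii\theta})\ud y\right|+2\int_x^\infty|q|\,|r-\kappa e^{\ii\theta}|\ud y.
\]
Integration by parts shows that the first term is $\Boh(\lambda^{-1})$, uniformly for $x$ bounded below. Gronwall's inequality yields \eqref{rinf}.
\end{proof}

\section{Asymptotic analysis of $w$ for $\gamma=1$}\label{sec:HM}
\begin{proposition}\label{prop:HM}
As $t\to+\infty$, we have $w(-t;1)=\sqrt{t/2}+\Boh(t^{-2})$.
\end{proposition}
\begin{proof}
Take $\kappa=1$. If $\dot q$ had a zero, it would change sign by Lemma \ref{lem:turn}. The same would then hold for some $\kappa>1$, and that solution would be bounded, contrary to Lemma \ref{lem:r}. So $\dot q>0$, and $q\ge c>0$ for $t\ge0$.

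Put $d=|q-\sqrt{t/2}|$. Wherever $d\ne0$, equation \eqref{u} gives
\begin{equation}\label{d}
\ddot d\ge2q\big(q+\sqrt{t/2}\big)d-t^{-3/2}\ge cd^2+c\sqrt{t/2}\,d-t^{-3/2}.
\end{equation}
For large $T$, let $\phi=1-4(t/T-1)^2$, and let $L$ be the maximum of $\phi^2d$ on $[T/2,3T/2]$. We may assume $L>0$. At a maximum point, $d$ touches $L\phi^{-2}$ from below, so $\ddot d\le KT^{-2}L\phi^{-4}$ there. With \eqref{d}, this gives
\[
cL^2\phi^{-4}+\tfrac c2\sqrt T\,L\le KT^{-2}L\phi^{-4}+KT^{-3/2}.
\]
Hence either $cL\le KT^{-2}$ or $\frac c2\sqrt T\,L\le KT^{-3/2}$. In both cases $d(T)\le L=\Boh(T^{-2})$.
\end{proof}

\section{Asymptotic analysis of $w$ for $\gamma\ne1$}\label{sec:AS}
\subsection{The connection formula for small positive $\gamma$}
\begin{proposition}\label{prop:real}
For every sufficiently small $\gamma>0$,
\begin{equation}\label{real}
t^{1/4}w+\ii t^{-1/4}\dot w=ae^{-\ii\psi}+o(1),\qquad t\to+\infty.
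\end{equation}
\end{proposition}
\begin{proof}
Let $\kappa=\sqrt\gamma$. Since $\Ai'$ changes sign, so does $\dot q$ for small $\kappa$, and $q$ is bounded by Lemma \ref{lem:turn}. Then $\ddot q=\Boh(t)$, and Taylor's formula with step $t^{-1/2}$ gives $\dot q=\Boh(t^{1/2})$. By \eqref{u},
\[
\frac{\mathrm d}{\mathrm dt}\left(\frac u{t^{1/2}}+\frac{q\dot q}{2t^{3/2}}\right)=\frac{3q^4}{2t^{3/2}}-\frac{3q\dot q}{4t^{5/2}}=\Boh(t^{-3/2}).
\]
Hence, for some $\omega\ge0$,
\begin{equation}\label{omega}
u/\sqrt t=2\omega+\Boh(t^{-1/2}),\qquad\text{and so}\qquad q=\Boh(t^{-1/4}).
\end{equation}
We study the function $r$ of Lemma \ref{lem:r} in the variable $\zeta$ defined by
\[
\lambda=\lambda_0+\frac{\zeta}{\sqrt{2\lambda_0}},\qquad\lambda_0:=\sqrt{t-q^2}=\sqrt t+\Boh(t^{-1}).
\]

\emph{Large positive $\zeta$.} Put $p=\lambda^2-\lambda_0^2$, $Q(\lambda)=\lambda q+\ii\dot q$ and $m=\ii Q/p$. For real $\lambda$ we have $|Q|^2=pq^2+u$, so \eqref{rl} becomes
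\begin{equation}\label{factor}
r_\lambda=\ii p(r-m)(1-\bar mr)-\ii ur/p.
\end{equation}
We have $u/p=\Boh\big((\lambda-\lambda_0)^{-1}\big)$ and
\[
m=\frac{\ii}{2\lambda_0}\left(\frac{Q(\lambda_0)}{\lambda-\lambda_0}-\frac{Q(-\lambda_0)}{\lambda+\lambda_0}\right),\qquad|Q(\pm\lambda_0)|^2=u=\Boh(\lambda_0).
\]
Thus $m=\Boh(\zeta^{-1})$ and $m_\zeta=\Boh(\zeta^{-2})$, uniformly for large $t$. By \eqref{factor}, the function $\rho=(r-m)/(1-\bar mr)=r+\Boh(|m|)$ satisfies
\[
\rho_\lambda=\frac{1-|m|^2}{(1-\bar mr)^2}\,r_\lambda+\Boh(|m_\lambda|)
=\ii\left(\lambda^2-t-\frac{2u}p\right)\rho+\Boh\left(\frac{u|m|}p+|m_\lambda|\right).
\]
This says that $\partial_\zeta(\rho e^{-\ii\Theta})=\Boh(\zeta^{-2})$, where $\Theta:=\theta+\frac u{\lambda_0}\ln\frac{\lambda+\lambda_0}{\lambda-\lambda_0}$. Integrating from $+\infty$ and using \eqref{rinf}, we obtain
\begin{equation}\label{outer}
r=\kappa e^{\ii\Theta}+\Boh(\zeta^{-1}),\qquad\zeta\to+\infty,
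\end{equation}
uniformly for large $t$. For fixed $\zeta>0$ and $t\to+\infty$, it follows from \eqref{omega} that
\begin{equation}\label{Theta}
\Theta=-\Phi+\tfrac12\zeta^2-2\omega\ln\zeta+o(1),\qquad\Phi:=\tfrac23t^{3/2}-\tfrac32\omega\ln(4t).
\end{equation}

\emph{Bounded $\zeta$.} Put $h_t(\zeta)=e^{\ii\Phi}r$ and $b_t=e^{\ii\Phi}Q(\lambda_0)/\sqrt{2\lambda_0}$. Then $|h_t|\le1$ and $|b_t|^2\to\omega$, and \eqref{rl} reads
\[
\partial_\zeta h_t=\ii\zeta h_t+b_t-\bar b_th_t^2+o(1),
\]
locally uniformly for $\Im\zeta\ge0$. Let $b$ be any limit point of $b_t$ as $t\to+\infty$. By the Arzel\`a--Ascoli theorem, $(b_t,h_t)\to(b,h)$ along a sequence, where $h$ is a bounded solution of $h'=\ii\zeta h+b-\bar bh^2$ in the upper half-plane. By \eqref{outer} and \eqref{Theta}, $h=\kappa e^{\ii\zeta^2/2}\zeta^{-2\ii\omega}+\Boh(\zeta^{-1})$ as $\zeta\to+\infty$. There is only one bounded solution, and Lemma \ref{lem:PC} computes it. The comparison gives
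\[
\kappa=\frac{\sqrt{2\pi}\,e^{-\pi\ii/4-\pi\omega/2}}{\Gamma(1-\ii\omega)}\,b.
\]
Since $|b|^2=\omega$ and $|\Gamma(1-\ii\omega)|^2=\pi\omega/\sinh\pi\omega$, taking moduli gives $\kappa^2=1-e^{-2\pi\omega}$, that is, $\omega=-\chi$. Taking arguments gives $\arg b=\frac\pi4+\arg\Gamma(1+\ii\chi)=\Phi-\psi$. The limit point is therefore unique, and
\[
Q(\lambda_0)/\sqrt{\lambda_0}=\sqrt{-2\chi}\,e^{-\ii\psi}+o(1).
\]
Division by $\kappa$ yields \eqref{real}.
\end{proof}

\subsection{Continuation to complex $\gamma$}
\begin{proposition}\label{prop:complex}
Let $|\gamma|\le1$ and $\gamma\ne1$. As $t\to+\infty$,
\begin{equation}\label{complex}
w(-t;\gamma)=a\,t^{-1/4}\cos\psi-\tfrac1{16}\gamma a^3\,t^{-7/4}\cos3\psi+\Boh(t^{-11/8}).
\end{equation}
\end{proposition}
\begin{proof}
We construct a solution with these asymptotics that is analytic in $\gamma$, and then identify it with $w$. Choose $\eta\in(0,1)$ so that $U=\{|\gamma|<2,\ \Re\gamma<1-\eta\}$ contains the given parameter. Then $\sup_U|\Im\chi|<1/4$. All estimates below are uniform on $U$.

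Set $\tau=\frac23t^{3/2}$ and $v=t^{1/4}w$. In this proof a prime denotes $\mathrm d/\mathrm d\tau$. The differential equation in \eqref{w} becomes
\begin{equation}\label{v}
v''+v=\left(\frac{4\gamma}{3\tau}v^2-\frac5{36\tau^2}\right)v.
\end{equation}
Moreover, $\psi=\tau+\chi\ln\tau+\psi_0$, with $\psi_0$ analytic and bounded on $U$. For $T$ large and $\psi$ in the region
\[
\Omega=\{\xi+\ii y:\ \xi\ge T,\ |y|\le\tfrac14\ln\xi\},
\]
the map $\tau\mapsto\psi-\psi_0-\chi\ln\tau$ is a contraction of the disc $|\tau-\psi|\le|\psi|/2$. So $\tau=\psi+\Boh(\ln\xi)$ is an analytic function of $(\psi,\gamma)$, and we may use $\psi$ as the independent variable.

\emph{Real $\psi$.} Write $v=A\cos\vartheta$ and $v'=-A\sin\vartheta$, with $A=a+Z_1$ and $\vartheta=\psi+Z_2$. Then \eqref{v} takes the form
\[
\frac{\mathrm dZ}{\mathrm d\psi}=\frac{F(Z,\psi)}\psi+\Boh\left(\frac{\ln\psi}{\psi^2}\right),\qquad
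F=-\left(\tfrac43\gamma A^3\cos^3\vartheta\sin\vartheta,\ \ \chi+\tfrac43\gamma A^2\cos^4\vartheta\right),
\]
for bounded $Z=(Z_1,Z_2)\in\mathbb C^2$, with a remainder analytic in $(Z,\gamma)$. Since $\gamma a^2=-2\chi$, the mean of $F$ over a period in $\psi$ is $F_0(Z)=(0,\ell(Z_1))$, where $\ell(z)=-\gamma(az+z^2/2)$. Let $G(Z,\psi)=\int_0^\psi(F(Z,\xi)-F_0(Z))\ud\xi$, which is periodic in $\psi$. The near-identity substitution $Z=W+G(W,\psi)/\psi$ gives
\[
\frac{\mathrm dW}{\mathrm d\psi}=\frac{F_0(W)}\psi+E(W,\psi),
\]
where $E$ is analytic in $(W,\gamma)$, and both $E$ and $E_W$ are $\Boh(\psi^{-2}\ln\psi)$ for $|W|\le1$. The solutions that tend to zero are the fixed points of the map $W\mapsto\widetilde W$ defined by
\[
\widetilde W_1(\psi)=-\int_\psi^\infty E_1(W,\xi)\ud\xi,\qquad
\widetilde W_2(\psi)=-\int_\psi^\infty\left(\frac{\ell(\widetilde W_1)}\xi+E_2(W,\xi)\right)\mathrm d\xi.
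\]
On the unit ball of bounded continuous functions on $[T,\infty)$, we have $\widetilde W=\Boh(\psi^{-1}\ln\psi)$, and the map has Lipschitz constant $\Boh(T^{-1}\ln T)$. So there is exactly one solution with $Z\to0$. It is $\Boh(\psi^{-1}\ln\psi)$, and it is analytic in $\gamma$ as a uniform limit of iterates. Let $v_*$ be the corresponding solution of \eqref{v}.

\emph{Complex $\psi$.} We continue $v_*$ along the vertical segments $\psi=\xi+\ii y$ of $\Omega$, and compare it with
\[
V=a\cos\psi-\frac{\gamma a^3}{24\tau}\cos3\psi=\Boh(e^{|y|}).
\]
When $V$ is inserted in \eqref{v}, the terms with a factor $\tau^{-1}$ cancel, because $\gamma a^2=-2\chi$ and $4\cos^3\psi=3\cos\psi+\cos3\psi$. The residual is $\Boh(\xi^{-2}e^{5|y|})=\Boh(\xi^{-1}e^{|y|})$. Also $V^2/\tau=\Boh(\xi^{-1/2})$ and $|\mathrm d\tau/\mathrm dy|=1+\Boh(\xi^{-1})$. Hence, as long as $N:=|v_*-V|+|v_*'-V'|\le1$,
\[
\left|\frac{\mathrm dN}{\mathrm dy}\right|\le(1+K\xi^{-1/2})N+K\xi^{-1}e^{|y|}
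\]
for almost every $y$. At $y=0$ we have $N=\Boh(\xi^{-1}\ln\xi)$, so Gronwall's inequality gives
\begin{equation}\label{N}
N\le Ke^{|y|}\xi^{-1}\ln\xi.
\end{equation}
For large $T$, this is less than $1$ on $\Omega$. Thus $v_*$ extends to all of $\Omega$, analytically in $(\psi,\gamma)$, and \eqref{N} holds there. For large real $\tau$ we have $\xi\sim\tau$ and $y=\Im\chi\,\ln\tau+\Boh(1)$. Therefore $\psi\in\Omega$ and
\begin{equation}\label{vstar}
v_*=V+\Boh(\tau^{-3/4}),\qquad\tau\to+\infty.
\end{equation}

\emph{Identification.} For small $\gamma>0$, real $\psi$ corresponds to real $\tau$, and Proposition \ref{prop:real} says that $v=t^{1/4}w$ has $Z\to0$. By uniqueness, $v=v_*$ for these $\gamma$. For each fixed large $\tau$, both functions are analytic in $\gamma$ near the convex set $U\cap\{|\gamma|\le1\}$, so they agree on it. Now \eqref{vstar} is \eqref{complex}.
\end{proof}

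\section{Proof of Theorem \ref{main}}\label{sec:proof}
By Proposition \ref{prop:exact}, $-(\beta_1)_{kl}=c_{kl}w(-t;\gamma)$ with $|\gamma|\le1$. Proposition \ref{prop:HM} gives the first line of \eqref{minus}. Proposition \ref{prop:complex} gives the other two, since $a=\pi^{-1/2}$ and $\psi=\frac23t^{3/2}-\frac\pi4$ at $\gamma=0$.

If $\delta_j=\epsilon_jS$, then $t=(2+\epsilon_k+\epsilon_l)|S|$ is a positive multiple of $|S|$, so the remainders are $\Boh(S^{-1})$. Finally, $\Im\psi=\frac32\Im\chi\,\ln t+\Boh(1)$. Thus $\cos3\psi$ is bounded if $\chi$ is real, and otherwise its modulus has exact order $t^{9|\Im\chi|/2}$. It follows that $t^{-7/4}\cos3\psi=\Boh(t^{-1})$ precisely when $|\Im\chi|\le1/6$, that is, when $|\arg(1-\gamma)|\le\pi/3$.\qed

\appendix
\section{The parabolic cylinder model}
We use the following classical properties of the parabolic cylinder functions \cite[\S\S12.8, 12.9]{DLMF}. They satisfy $D_\nu'=-\frac z2D_\nu+\nu D_{\nu-1}$ and $D_{\nu-1}'=\frac z2D_{\nu-1}-D_\nu$. As $z\to+\infty$, we have $D_\nu(z)\sim z^\nu e^{-z^2/4}$. As $z\to\infty$ with $\arg z=-3\pi/4$,
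\begin{equation}\label{D}
D_\nu(z)=z^\nu e^{-z^2/4}(1+o(1))-\frac{\sqrt{2\pi}\,e^{-\pi\ii\nu}}{\Gamma(-\nu)}z^{-\nu-1}e^{z^2/4}(1+o(1)).
\end{equation}

\begin{lemma}\label{lem:PC}
Let $b\in\mathbb C$ and $\omega=|b|^2$. Let $h$ be bounded and continuous for $\Im\zeta\ge0$, and analytic with $h'=\ii\zeta h+b-\bar bh^2$ for $\Im\zeta>0$. Then
\[
h(\zeta)=\frac{\sqrt{2\pi}\,e^{-\pi\ii/4-\pi\omega/2}}{\Gamma(1-\ii\omega)}\,b\,e^{\ii\zeta^2/2}\zeta^{-2\ii\omega}+o(1),\qquad\zeta\to+\infty.
\]
\end{lemma}
\begin{proof}
In the variable $z=e^{-3\pi\ii/4}\zeta$, the equation is $h_z=zh+e^{3\pi\ii/4}(b-\bar bh^2)$. The ratio $H=D_{\ii\omega-1}/D_{\ii\omega}$ satisfies $H_z=zH-1-\ii\omega H^2$, so $e^{-\pi\ii/4}bH$ is also a solution. Both solutions are bounded as $z\to+\infty$. Their difference $\Delta$ is then bounded and satisfies $\Delta_z=(z+\Boh(1))\Delta$, so it vanishes. Hence $h=e^{-\pi\ii/4}bH$ throughout the half-plane, and \eqref{D} gives the claim.
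\end{proof}

\end{document}
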